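\documentclass{amsart}
\usepackage{amssymb}

\title{Matrices with arbitrary normal defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\rnd}{\operatorname{rnd}}
\newcommand{\chd}{\operatorname{chd}}
\newcommand{\csd}{\operatorname{csd}}
\newcommand{\Null}{\operatorname{null}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The normal defect of an $n\times n$ matrix $A$ is the least number of rows and columns that must be appended to $A$ to make it normal. Kaliuzhnyi-Verbovetskyi, Spitkovsky and Woerdeman characterized the matrices with defect one. We extend their characterization to every defect $p$. For fixed $p$, a completion can be found or ruled out in polynomial time. For $n\ge5p$, a generic matrix with defect $p$ has an essentially unique minimal completion, which is computed by linear algebra. We also settle the three open problems of those authors. All real matrices with real normal defect one are constructed, in odd as well as even size. The real normal defect can exceed the normal defect, already when the latter is two, and the commuting symmetric defect of a pair can exceed its commuting Hermitian defect. Both differences can grow linearly with $n$.
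\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{$p$-completion} of $A\in\C^{n\times n}$ we mean a normal matrix
\begin{equation}\label{B}
B=\begin{bmatrix}A&X\\ Y^*&Z\end{bmatrix},\qquad X,Y\in\C^{n\times p},\quad Z\in\C^{p\times p}.
\end{equation}
The least $p$ for which one exists is the \emph{normal defect} $\nd(A)$, and the corresponding completions are \emph{minimal}. A zero row and column can always be appended, so a $p$-completion exists if and only if $\nd(A)\le p$. Completions are \emph{equivalent} if they are conjugate by a unitary matrix $I_n\oplus U$. The problem goes back to Woerdeman \cite{W}, who showed that $\nd(A)<n$. Throughout the paper,
\[
D=A^*A-AA^*,\qquad \varepsilon=\varepsilon(A)=\max\{i_+(D),i_-(D)\},
\]
where $i_\pm$ count the positive and negative eigenvalues. We write $P$ for the orthogonal projection onto $\Null(D)$, and $D^+$ for the Moore--Penrose inverse of $D$. Kimsey and Woerdeman \cite{KW} proved that $\nd(A)\ge\varepsilon$.

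The case $p=1$ was solved by Kaliuzhnyi-Verbovetskyi, Spitkovsky and Woerdeman \cite{KSW}; see also \cite[Section 5.9]{BW}. Let $\rank D=2$, which is necessary, and let $u_1,u_2$ be unit eigenvectors of $D$ for its eigenvalues $d>0$ and $-d$. Their theorem says that $\nd(A)=1$ if and only if
\begin{equation}\label{old}
PA^*(x_1u_1+x_2u_2)=PA(\overline x_2u_1+\overline x_1u_2),\qquad |x_1|^2-|x_2|^2=d
\end{equation}
is solvable, and it describes all minimal completions. They also showed that a real, or complex symmetric, matrix with defect one has a $1$-completion of the same kind, and asked whether this holds for larger defects.

Less is known for $p\ge2$. Wasson and Woerdeman \cite{WW} treated $4\times4$ weighted shifts and some block diagonal matrices, and left the defect of a particular $5\times5$ shift undetermined. Koiran \cite{Ko} obtained generic uniqueness and efficient algorithms for commuting completions of three or more matrices. He noted that no such results were known for two matrices, which is the situation here, since $A$ is a pair of Hermitian matrices.

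In Section~\ref{sec:compl} we prove the following for every $p\ge1$.
\emph{\begin{itemize}
\item[(i)] In a $p$-completion, the columns of $X$ and $Y$ lie in $\range D$ enlarged by at most $p-\varepsilon$ vectors. For $p=\varepsilon$, all $p$-completions are given by a system whose size does not depend on $n$.
\item[(ii)] If $\rank D=2p$, then $\nd(A)=p$ if and only if the space
\[
\{(x,y)\in\range D\times\range D:\ PA^*x=PAy\}
\]
has a $p$-dimensional subspace on which four explicit sesquilinear forms vanish and a fifth is positive definite. These subspaces classify the minimal completions.
\item[(iii)] For every $A$ with rational real and imaginary parts, a $p$-completion can be found or ruled out in $n^{O(p^2)}$ arithmetic operations.
\item[(iv)] If $n\ge5p$, then on an open dense subset of $\{A:\nd(A)\le p\}$ the minimal completion is unique up to equivalence and is found in $O(n^3)$ operations.
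\end{itemize}}
These are Theorems \ref{general}, \ref{forms}, \ref{alg} and \ref{generic}. For $p=1$, statement (ii) is the criterion \eqref{old}. The idea of working in $\range D$ subject to a linear equation is taken from \cite{KSW}. That a commutator of rank $2p$ determines the span of the new columns is also used in \cite{Ko}, and the underlying rank bound goes back to \cite{St,DST}. Statement (iii) is an application of a theorem of Grigoriev and Pasechnik \cite{GP}.

Sections \ref{sec:re} and \ref{sec:commut} answer the three open problems of \cite{KSW}. Let $\rnd$ be the defect of a real matrix with respect to real completions. Let $\chd$ and $\csd$ be the defects of a pair with respect to commuting Hermitian and commuting real symmetric completions. Theorem~\ref{odd} constructs all matrices with $\rnd(A)=1$; this had been open for odd $n$. The other two answers are negative (Theorems \ref{real} and \ref{sym}):

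\emph{For every $p\ge2$ there is an integer matrix with $\nd=p$ and $\rnd=p+1$. For every $p\ge4$ there is a real symmetric pair with $\chd=p<\csd$. For even $p\ge100$ there are examples of size $4p$ with $\nd=p$ and $\rnd>21p/20$, and with $\chd=p$ and $\csd>21p/20$.}

In particular, defect one is the only positive defect at which the real and complex normal completion problems always agree.

\section{The complex case}\label{sec:compl}

\subsection{Identification of matrices with $\nd(A)\le p$ and construction of their completions}

Put $W=\begin{bmatrix}X&Y\end{bmatrix}$ and $J=I_p\oplus(-I_p)$. Comparing the blocks of $B^*B$ and $BB^*$, we see that \eqref{B} is normal if and only if
\begin{align}
WJW^*=XX^*-YY^*&=D,\label{e1}\\
A^*X-AY&=XZ^*-YZ,\label{e2}\\
X^*X-Y^*Y&=ZZ^*-Z^*Z.\label{e3}
\end{align}

\begin{thm}\label{general}
Let $A\in\C^{n\times n}$ be non-normal, let $p\ge\varepsilon$, and put $s=p-\varepsilon$, $\rho=\rank D$. Write $D=E\Lambda E^*$, where $E\in\C^{n\times\rho}$ has rank $\rho$.
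\begin{itemize}
\item[(i)] The $p$-completions of $A$ are exactly the matrices \eqref{B} that satisfy \eqref{e2} and \eqref{e3} and in which
\[
W=\begin{bmatrix}E&F\end{bmatrix}\Gamma,\qquad E^*F=0,\qquad \Gamma J\Gamma^*=\Lambda\oplus0_s
\]
for some $F\in\C^{n\times s}$ and $\Gamma\in\C^{(\rho+s)\times2p}$.
\item[(ii)] If $p=\varepsilon$, then $F$ is absent. The set of admissible pairs $(\Gamma,Z)$ depends only on $\Lambda$ and on the $3\rho\times3\rho$ Gram matrix of $\begin{bmatrix}E&AE&A^*E\end{bmatrix}$.
\end{itemize}
\end{thm}

When $\rank D=2p$, the unknown $Z$ can be eliminated as well. Define
\[
\mathcal L=\{(x,y)\in\range D\times\range D:\ P(A^*x-Ay)=0\}.
\]
For $(x,y),(x',y')\in\mathcal L$ put $w=A^*x-Ay$ and $w'=A^*x'-Ay'$, and consider the sesquilinear forms
\begin{gather*}
h=x^*D^+x',\qquad f_1=x^*D^+x'+y^*D^+y',\qquad f_2=x^*D^+y',\\
f_3=w^*D^+x'-y^*D^+w',\qquad f_4=w^*D^+w'-x^*x'+y^*y'.
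\end{gather*}

\begin{thm}\label{forms}
Let $\rank D=2p>0$.
\begin{itemize}
\item[(i)] $\nd(A)=p$ if and only if $\mathcal L$ has a $p$-dimensional subspace $\mathcal M$ on which $f_1,\dots,f_4$ vanish and $h$ is positive definite.
\item[(ii)] Given such an $\mathcal M$, let the pairs of corresponding columns of $X$ and $Y$ be an $h$-orthonormal basis of $\mathcal M$, and let
\[
Z=Y^*D^+(A^*X-AY).
\]
Then \eqref{B} is a minimal completion. This gives a bijection between the subspaces $\mathcal M$ and the equivalence classes of $p$-completions.
\end{itemize}
\end{thm}

\begin{thm}\label{alg}
Let the entries of $A\in\C^{n\times n}$ have rational real and imaginary parts, and let $1\le p<n$. In $n^{O(p^2)}$ arithmetic operations one can decide whether $\nd(A)\le p$ and, if so, find a $p$-completion with algebraic entries. For fixed $p$ this takes polynomial time. If $p=\varepsilon$, the decision takes $O(n^3)$ operations followed by a number of operations that depends only on $p$.
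\end{thm}

The proofs start from a refinement of the bound $\nd(A)\ge\varepsilon$.

\begin{lem}\label{neutral}
If \eqref{e1} holds, then $\rank(PW)\le p-\varepsilon$.
\end{lem}

\begin{proof}
We have $(W^*u)^*J(W^*v)=u^*Dv$. Hence the subspace $W^*\Null(D)$ of $\C^{2p}$, which has dimension $\rank(PW)$, is $J$-orthogonal to all of $\range W^*$. Also, $W^*$ maps the positive spectral subspace of $D$ onto a subspace of dimension $i_+(D)$ on which $J$ is positive definite. The sum of these two subspaces is direct, and $J$ is nonnegative on it. Thus $\rank(PW)+i_+(D)\le p$. The same argument applies to $i_-(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(i) The stated form of $W$ implies \eqref{e1}. Conversely, let \eqref{e1} hold, and let the columns of $F$ be a basis of $\range(PW)$. There are at most $s$ of them by Lemma~\ref{neutral}. Then $W=\begin{bmatrix}E&F\end{bmatrix}\Gamma$ for some $\Gamma$. Since $\begin{bmatrix}E&F\end{bmatrix}$ has independent columns, \eqref{e1} gives $\Gamma J\Gamma^*=\Lambda\oplus0$. Append zero columns to $F$ and zero rows to $\Gamma$ if necessary.

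(ii) For $s=0$, the difference of the two sides of \eqref{e2} is $\begin{bmatrix}E&AE&A^*E\end{bmatrix}$ times a matrix that depends only on $(\Gamma,Z)$. It vanishes if and only if the Gram matrix annihilates this second factor. Equation \eqref{e3} involves $E$ only through $E^*E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
Since $\varepsilon\ge p$, we have $\nd(A)\ge p$. We claim that \eqref{e1} is equivalent to
\begin{equation}\label{dual}
\range W\subset\range D,\qquad W^*D^+W=J.
\end{equation}
The inclusion follows from \eqref{e1} because $W$ has only $2p$ columns. Write $D=E\Lambda E^*$ with $E^*E=I_{2p}$, and $W=E\Gamma$ with $\Gamma$ square. The two conditions become $\Gamma J\Gamma^*=\Lambda$ and $\Gamma^*\Lambda^{-1}\Gamma=J$, which are equivalent.

The second part of \eqref{dual} says that the $p$ column pairs of $X,Y$ are $h$-orthonormal and that $f_1,f_2$ vanish on their span. Assume \eqref{dual}, and put $\Phi=A^*X-AY$. The matrix $WJW^*D^+=DD^+$ is the orthogonal projection onto $\range D=\range W$, and $W$ is injective. Hence \eqref{e2} is equivalent to
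\[
P\Phi=0,\qquad X^*D^+\Phi=Z^*,\qquad Y^*D^+\Phi=Z.
\]
Such a $Z$ exists if and only if the column pairs lie in $\mathcal L$ and $\Phi^*D^+X=Y^*D^+\Phi$, that is, $f_3$ vanishes on their span. In that case \eqref{dual} gives
\[
\Phi^*D^+\Phi=(ZX^*-Z^*Y^*)D^+(XZ^*-YZ)=ZZ^*-Z^*Z.
\]
So \eqref{e3} says that $f_4$ vanishes on the span. Finally, a change of $h$-orthonormal basis replaces $(X,Y,Z)$ by $(XU,YU,U^*ZU)$ with $U$ unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
We use the main theorem of \cite{GP}. Let $q\colon\R^m\to\R^k$ have components of degree at most two, and let $f$ be a polynomial of degree at most $d$ on $\R^k$, all with integer coefficients. Then a finite set of algebraic points meeting every connected component of $\{\xi:f(q(\xi))=0\}$ can be computed in $(dm)^{O(k)}$ arithmetic operations. The bit sizes involved are at most $(dm)^{O(k)}$ times that of the input.

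The squared Frobenius norm of $B^*B-BB^*$ equals
\begin{multline*}
\trace\bigl((JW^*W)^2\bigr)-2\trace(JW^*DW)+\trace(D^2)\\
+2\|A^*X-AY-XZ^*+YZ\|^2+\|X^*X-Y^*Y-ZZ^*+Z^*Z\|^2.
\end{multline*}
This is a polynomial of degree at most four in the real and imaginary parts of the entries of $Z$ and of the Gram matrix of
\[
\begin{bmatrix}X&Y&A^*X&AY&DX&DY\end{bmatrix}.
\]
These are $k=38p^2$ real polynomials of degree at most two in $m=4np+2p^2$ real unknowns. Clear denominators and apply the quoted theorem.

If $p=\varepsilon$, form $E$ from $\rho\le2p$ independent columns of $D$. The data in Theorem~\ref{general}(ii) are computed in $O(n^3)$ operations. What remains is a system of bounded degree in at most $10p^2$ real unknowns, and the quoted theorem applies to it with $q$ the identity.
\end{proof}

\begin{rem}
Let $p=1$. The conditions $h=1$ and $f_1=f_2=0$ mean that, up to a common unimodular factor,
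\[
x=x_1u_1+x_2u_2,\qquad y=\overline x_2u_1+\overline x_1u_2,\qquad |x_1|^2-|x_2|^2=d.
\]
For such a pair, membership in $\mathcal L$ is the first equation in \eqref{old}. The identity $\trace(AD)=0$ gives $u_1^*Au_1=u_2^*Au_2$, and substitution shows that $f_3$ and $f_4$ then vanish automatically. This recovers \cite[Theorem 2.3]{KSW}.
\end{rem}

\begin{ex}
Wasson and Woerdeman \cite{WW} left open the defects of
\[
\begin{bmatrix}0&2&0&0&0\\0&0&1&0&0\\0&0&0&1&0\\0&0&0&0&1\\0&0&0&0&0\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}0&1\\0&0\end{bmatrix}\oplus
\begin{bmatrix}0&1&0&0\\0&0&1&0\\0&0&0&1\\2&0&0&0\end{bmatrix}.
\]
The completions in \cite[Section 4]{WW} show that both defects are at most $3$. Here $D=\diag(-4,3,0,0,1)$ and $D=\diag(-1,1,3,0,0,-3)$, respectively, so $\varepsilon=2$. By Theorem~\ref{general}, in a $2$-completion the $j$th rows of $X$ and $Y$ vanish whenever $D_{jj}=0$. For the first matrix, the third row of \eqref{e2} forces the second row of $X$ to vanish. For the second matrix, the fourth row of \eqref{e2} forces the third row of $X$ to vanish. In each case the corresponding diagonal entry of $D$ is $3>0$, which contradicts \eqref{e1}. Both defects are therefore $3$.
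\end{ex}

\subsection{The generic case}

If $\dim\mathcal L=p$, there is only one subspace to test in Theorem~\ref{forms}. For $n\ge5p$ this is the typical situation.

\begin{thm}\label{generic}
Let $n\ge5p\ge5$ and $\mathfrak N=\{A\in\C^{n\times n}:\nd(A)\le p\}$. The matrices in $\mathfrak N$ with $\rank D=2p$ and $\dim\mathcal L=p$ form an open dense subset of $\mathfrak N$. Each of them has defect $p$ and exactly one minimal completion up to equivalence. This completion is found with $O(n^3)$ arithmetic operations and $p$ square roots.
\end{thm}

\begin{proof}
The last two assertions follow from Theorem~\ref{forms} with $\mathcal M=\mathcal L$.

On $\mathfrak N$ we have $\rank D\le2p$, so equality is an open condition. Where it holds, $P$ depends continuously on $A$, and $\dim\mathcal L\ge p$ by Theorem~\ref{forms}. Upper semicontinuity of $\dim\mathcal L$ now gives openness.

For density, let $\iota$ consist of the last $p$ columns of $I_{n+p}$. We claim that
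\begin{equation}\label{krylov}
\rank\begin{bmatrix}\iota&B\iota&B^*\iota&B^2\iota&B^*B\iota&B^{*2}\iota\end{bmatrix}=6p
\end{equation}
for a dense set of normal $B$. The normal matrices are an analytic image of the connected manifold $U(n+p)\times\C^{n+p}$, so one example suffices. Take a $6\times6$ diagonal matrix whose eigenvalues do not lie on a conic, and the unit vector with equal positive entries. Form the direct sum of $p$ copies of the matrix and a zero block. A unitary change of basis carries the $p$ copies of the vector to the columns of $\iota$, and \eqref{krylov} holds.

If \eqref{krylov} holds, the first $n$ rows show that $\begin{bmatrix}X&Y&AX&A^*X&A^*Y\end{bmatrix}$ has rank $5p$. Hence $D=WJW^*$ has rank $2p$ and the same range as $W$, and $P\begin{bmatrix}AX&A^*X&A^*Y\end{bmatrix}$ has rank $3p$. The map $(x,y)\mapsto P(A^*x-Ay)$ on the $4p$-dimensional space $\range D\times\range D$ thus has rank at least $3p$. So $\dim\mathcal L\le p$.
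\end{proof}

\subsection{Completions with real Hermitian part}

We now prepare the counterexamples. For a Hermitian $T\in\C^{r\times r}$ and a matrix $Q$ with $r$ rows, put $G=QQ^*$ and
\[
A(T,Q)=A_1+iA_2,\qquad A_1=\begin{bmatrix}0&Q^*\\Q&0\end{bmatrix},\qquad A_2=\begin{bmatrix}0&Q^*T\\TQ&0\end{bmatrix}.
\]
Then
\begin{equation}\label{DTQ}
D=2i[A_1,A_2]=0\oplus2i[G,T].
\end{equation}
Suppose $Q$ is real. If $T$ is purely imaginary, then $A(T,Q)$ is real. If $T$ is real, then $A_1,A_2$ are real symmetric.

The next lemma ties the completions of $A(T,Q)$ to making $G$ block diagonal by adding a positive semidefinite matrix of low rank. This is a variant of the minimum rank problem of factor analysis; see \cite{NGTB,TVX}.

\begin{lem}\label{model}
Let $Q$ be square and invertible, and let $A=A(T,Q)$.
\begin{itemize}
\item[(i)] If $H\ge0$, $\rank H\le p$ and $[G+H,T]=0$, then $A$ has a $p$-completion. It can be chosen real if $Q$, $H$ and $iT$ are real.
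\item[(ii)] If $A$ has a $p$-completion $B$, then there is an $H\ge0$ with $\rank H\le p$ and $\rank[G+H,T]\le2(p-\varepsilon)$. It can be chosen real if $B+B^*$ is real.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $H=Q'Q'^*$, where $Q'$ has $p$ columns. By \eqref{DTQ}, the matrix $A(T,\begin{bmatrix}Q&Q'\end{bmatrix})$ is normal. It contains $A$ as a principal submatrix, so a permutation brings it to the form \eqref{B}.

(ii) Write $B=B_1+iB_2$ with commuting Hermitian matrices
\[
B_1=\begin{bmatrix}A_1&U\\U^*&Z_1\end{bmatrix},\quad
B_2=\begin{bmatrix}A_2&V\\V^*&Z_2\end{bmatrix},\qquad
U=\begin{bmatrix}U_1\\U_2\end{bmatrix},\quad V=\begin{bmatrix}V_1\\V_2\end{bmatrix},
\]
where $U_j,V_j\in\C^{r\times p}$. The matrices $\begin{bmatrix}U&V\end{bmatrix}$ and $W$ have the same range, and the first $r$ basis vectors lie in $\Null(D)$. Lemma~\ref{neutral} therefore gives $\rank\begin{bmatrix}U_1&V_1\end{bmatrix}\le p-\varepsilon$. Two of the blocks of $[B_1,B_2]=0$ read
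\[
Q^*(V_2-TU_2)=V_1Z_1-U_1Z_2,\qquad [G,T]=V_2U_2^*-U_2V_2^*.
\]
By the first, $R=V_2-TU_2$ has rank at most $p-\varepsilon$. With $H=U_2U_2^*$, the second becomes $[G+H,T]=RU_2^*-U_2R^*$. If $B_1$ is real, so is $H$.
\end{proof}

Let $\Omega_0=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and let $\Omega$ be the direct sum of $p$ copies of $\Omega_0$. Let $\mathcal P$ be the space of real symmetric matrices that anticommute with $\Omega$, and let
\[
\mathcal S=\exp\mathcal P=\{S\in\R^{2p\times2p}:\ S=S^T>0,\ S\Omega S=\Omega\}.
\]
This is a connected analytic manifold and a semialgebraic set. In the next two lemmas, $T$ is either of the Hermitian matrices
\[
T_{\mathrm s}=\bigoplus_{j=1}^p jI_2,\qquad T_{\mathrm r}=i\bigoplus_{j=1}^p j\Omega_0.
\]
For $S\in\mathcal S$, choose any $c>\|S\|$ and put $A_S=A(T,(cI-S)^{1/2})$.

\begin{lem}\label{AS}
If $[S,T]$ is invertible, then $\nd(A_S)=\varepsilon(A_S)=p$. If, in addition, $A_S$ has a $(p+s)$-completion $B$ with $B+B^*$ real, then there is a real $H\ge0$ with
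\begin{equation}\label{bad}
\rank H\le p+s,\qquad \rank[H-S,T]\le2s.
\end{equation}
\end{lem}

\begin{proof}
The matrix $H_0=S+i\Omega=S^{1/2}(I+i\Omega)S^{1/2}$ is positive semidefinite of rank $p$, and $G+H_0=cI+i\Omega$ commutes with $T$. So $\nd(A_S)\le p$ by Lemma~\ref{model}(i). By \eqref{DTQ}, $\rank D=2p$, so $\varepsilon\ge p$. The rest is Lemma~\ref{model}(ii).
\end{proof}

\begin{lem}\label{gap}
Let $p\ge100$ be even and $s=\lfloor p/20\rfloor$. For all $S$ in an open dense subset of $\mathcal S$, we have $\nd(A_S)=p$, and $A_S$ has no $(p+s)$-completion $B$ with $B+B^*$ real.
\end{lem}

\begin{proof}
Let $\sigma=\diag(1,-1)$, and let $\Pi\in\mathcal P$ be the direct sum of $p/2$ copies of $\left[\begin{smallmatrix}0&\sigma\\ \sigma&0\end{smallmatrix}\right]$. Then $[e^\Pi,T]=\sinh(1)[\Pi,T]$. Each $2\times2$ block row and block column of $[\Pi,T]$ has exactly one nonzero block, a multiple of $\sigma$ or $\sigma\Omega_0$. So $[e^\Pi,T]$ is invertible. By analyticity, $[S,T]$ is invertible on an open dense subset of $\mathcal S$.

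It remains to show that the $S$ for which \eqref{bad} has a real symmetric solution $H$ form a semialgebraic set of dimension less than $\dim\mathcal S$. We use the standard properties of semialgebraic dimension \cite{BCR}.

The difference $\Xi=H-S$ belongs to
\[
\mathcal X=\{\Xi=\Xi^T\in\R^{2p\times2p}:\ \rank[\Xi,T]\le2s\}.
\]
The linear map $\Xi\mapsto[\Xi,T]$ on real symmetric matrices has a kernel of dimension at most $3p$. Its values are real antisymmetric if $T=T_{\mathrm s}$, and $i$ times real symmetric if $T=T_{\mathrm r}$. In either class, the matrices of rank at most $2s$ form a set of dimension at most $4ps$. Hence
\begin{equation}\label{dimX}
\dim\mathcal X\le4ps+3p.
\end{equation}

Next fix $\Xi$ and $t$. We claim that $\{S\in\mathcal S:\dim\Null(S+\Xi)=t\}$ has codimension at least $t(t+2)/4$ in $\mathcal S$. Take a smooth submanifold of this set of maximal dimension, a point $S$ on it, and a tangent vector $\dot S$ at $S$. Along a curve in the submanifold the kernel varies smoothly. Differentiating $(S+\Xi)x=0$ gives
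\[
y^T\dot Sx=0\qquad\text{for all }x,y\in\mathcal N:=\Null(S+\Xi).
\]
The congruence by $S^{-1/2}$ preserves $\mathcal S$ and carries its tangent space at $S$ to $\mathcal P$. It thus suffices to show that, for any $t$-dimensional subspace $\mathcal N$, restricting the quadratic forms in $\mathcal P$ to $\mathcal N$ is a linear map of rank at least $t(t+2)/4$.

The annihilator of the image of this map consists of the symmetric matrices with range in $\mathcal N$ that are trace-orthogonal to $\mathcal P$. Such matrices commute with $\Omega$, so their range lies in $\mathcal N\cap\Omega\mathcal N$. With $\Omega$ as the complex structure, this subspace has complex dimension $a\le t/2$, and the matrices in question are Hermitian operators on it. They form a space of real dimension $a^2\le t^2/4$. The rank is therefore at least $t(t+1)/2-t^2/4=t(t+2)/4$, as claimed.

In \eqref{bad} we have $t\ge p-s$. By the claim and \eqref{dimX}, the pairs $(S,\Xi)$ that arise from \eqref{bad} lie in a semialgebraic set of dimension at most
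\[
\dim\mathcal S+4ps+3p-\tfrac14(p-s)(p-s+2).
\]
This is less than $\dim\mathcal S$, because for $p\ge100$
\[
16ps+12p\le0.8p^2+12p<0.9025p^2+1.9p\le(p-s)(p-s+2).
\]
Projecting to $\mathcal S$ and applying Lemma~\ref{AS} completes the proof.
\end{proof}

\section{The real case}\label{sec:re}

For $A\in\R^{n\times n}$, the \emph{real normal defect} $\rnd(A)$ is the least $p$ for which $A$ has a real $p$-completion. Theorems \ref{general}, \ref{forms} and \ref{alg} hold for $\rnd$, with the same proofs, when all matrices and subspaces are taken real.

\subsection{Construction of real matrices with real normal defect one}

For even $n$, the following holds with $\beta=0$ by \cite[Theorem 3.1]{KSW}. One additional term covers odd $n$.

\begin{thm}\label{odd}
A non-normal $A\in\R^{n\times n}$ has $\rnd(A)=1$ if and only if
\begin{equation}\label{repr}
V^TAV=MNM+\mu I_n+\beta(e_1e_n^T-e_ne_1^T),
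\end{equation}
where $V$ is orthogonal, $N$ is real and normal, $M=\diag(1,\dots,1,t)$ with $0\le t<1$, $\mu,\beta\in\R$, and $\beta Ne_1=0$.
\end{thm}

\begin{proof}
Given $t$, put $\sigma=\sqrt{1-t^2}$ and $b=\sigma e_n+te_{n+1}$. Define an isometry $K\colon\R^n\to\R^{n+1}$ by $Ke_j=e_j$ for $j<n$ and $Ke_n=te_n-\sigma e_{n+1}$. Its range is $b^\perp$, and its first $n$ rows form $M$. Thus the right-hand side of \eqref{repr} is the leading $n\times n$ block of
\begin{equation}\label{Bodd}
KNK^T+\mu I_{n+1}+\frac\beta\sigma(e_1b^T-be_1^T).
\end{equation}
This matrix is clearly normal if $\beta=0$. If $Ne_1=0$, then the normal matrix $KNK^T$ and its transpose vanish on the plane spanned by $e_1$ and $b$. The last term is antisymmetric and acts in that plane, so \eqref{Bodd} is again normal.

Conversely, let $B$ be a real $1$-completion. There are $\mu,\gamma\in\R$ and orthonormal $a,b\in\R^{n+1}$ such that
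\[
B_0=B-\mu I-\gamma(ab^T-ba^T)\ \text{is normal},\qquad B_0b=0,\qquad \gamma B_0a=0.
\]
Indeed, if $B$ has a real eigenvector, take it as $b$ and put $\gamma=0$. Otherwise take for $a,b$ a basis of an invariant plane. We may assume that $a\perp e_{n+1}$: in the first case $a$ is at our disposal, and in the second we rotate the basis. Changing both signs if needed, we also assume that $t:=e_{n+1}^Tb\ge0$.

If $t=1$, then $B_0=(A-\mu I)\oplus0$, and $A$ would be normal. So $t<1$, and conjugation by a suitable orthogonal matrix $V\oplus1$ gives $a=e_1$ and $b=\sigma e_n+te_{n+1}$. Now $B$ has the form \eqref{Bodd} with $N=K^TB_0K$ and $\beta=\sigma\gamma$.
\end{proof}

\begin{rem}
For odd $n\ge7$ the additional term is needed. Choose a real normal $B$ of size $n+1$ with cyclic vector $e_{n+1}$, whose eigenvalues are nonreal and do not lie on a conic. Then \eqref{krylov} holds with $p=1$, so every $1$-completion of the leading block of $B$ is equivalent to $B$. But for $\beta=0$ the matrix \eqref{Bodd} has the real eigenvalue $\mu$.
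\end{rem}

\subsection{Real normal defect and normal defect}

\begin{thm}\label{real}
\begin{itemize}
\item[(i)] For every $p\ge2$ there is a $4p\times4p$ integer matrix $A$ with $\nd(A)=p$ and $\rnd(A)=p+1$.
\item[(ii)] For every even $p\ge100$ there is an $A\in\R^{4p\times4p}$ with $\nd(A)=p$ and $\rnd(A)>21p/20$.
\end{itemize}
\end{thm}

\begin{proof}
Part (ii) is Lemma~\ref{gap} with $T=T_{\mathrm r}$. For (i), let $\tau=\diag(1,\dots,p)$ and
\[
iT=\begin{bmatrix}0&\tau\\-\tau&0\end{bmatrix},\qquad
Q_1=\begin{bmatrix}1&1\\3&-1\end{bmatrix}\oplus I_{p-2},\qquad
Q_2=\begin{bmatrix}2&1\\2&-3\end{bmatrix}\oplus2I_{p-2}.
\]
The matrix $A=A(T,Q_1\oplus Q_2)$ has integer entries, and $G=G_1\oplus G_2$ with
\[
G_1=\begin{bmatrix}2&2\\2&10\end{bmatrix}\oplus I_{p-2},\qquad
G_2=\begin{bmatrix}5&1\\1&13\end{bmatrix}\oplus4I_{p-2}.
\]
The matrix $[G,iT]$ has zero diagonal blocks. Its off-diagonal blocks are
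\[
G_1\tau-\tau G_2=\begin{bmatrix}-3&3\\0&-6\end{bmatrix}\oplus\diag(-9,\dots,-3p)
\]
and its transpose. So $\rank D=2p$ and $\varepsilon\ge p$. A Hermitian $H$ satisfies $[G+H,T]=0$ if and only if
\[
H=\begin{bmatrix}\Delta-G_1&i\Theta\\-i\Theta&\Delta-G_2\end{bmatrix}
\]
with $\Delta,\Theta$ real diagonal. Such an $H$ is the direct sum of a $4\times4$ matrix, on the coordinates $1,2,p+1,p+2$, and $p-2$ matrices of size $2\times2$. None of the latter is zero, since the two diagonal entries of each differ by $3$.

Take $\Delta=\diag(8,16,4,\dots,4)$ and $\Theta=\diag(4,-4,0,\dots,0)$. The small summands are $\diag(3,0)$, and the large one is
\[
\begin{bmatrix}6&-2&4i&0\\-2&6&0&-4i\\-4i&0&3&-1\\0&4i&-1&3\end{bmatrix}.
\]
Its leading $2\times2$ block is positive definite and has zero Schur complement. Hence $H\ge0$ has rank $p$, and $\nd(A)=\varepsilon=p$ by Lemma~\ref{model}(i).

If $H$ is real, then $\Theta=0$ and the large summand has the form
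\[
\begin{bmatrix}a+3&-2\\-2&b+3\end{bmatrix}\oplus\begin{bmatrix}a&-1\\-1&b\end{bmatrix}.
\]
If it is positive semidefinite, then $a,b\ge0$, so its first block is invertible. Its second block is nonzero. Thus every real $H\ge0$ with $[G+H,T]=0$ has rank at least $p+1$, and $\rnd(A)>p$ by Lemma~\ref{model}(ii). The choice $\Delta=\diag(6,14,4,\dots,4)$ gives $a=b=1$ and rank $p+1$. So $\rnd(A)=p+1$.
\end{proof}

\begin{ex}
For $p=2$ the construction gives the matrix
\[
\begin{bmatrix}
0&0&0&0&1&3&1&6\\
0&0&0&0&1&-1&1&-2\\
0&0&0&0&-2&-4&2&2\\
0&0&0&0&-1&6&1&-3\\
1&1&2&1&0&0&0&0\\
3&-1&4&-6&0&0&0&0\\
-1&-1&2&1&0&0&0&0\\
-6&2&2&-3&0&0&0&0
\end{bmatrix}.
\]
It has a normal completion of size $10$, but no real one of size less than $11$.
\end{ex}

\section{Commuting completion problems}\label{sec:commut}

\subsection{The commuting Hermitian completion problem}

For Hermitian $A_1,A_2\in\C^{n\times n}$, let $\chd(A_1,A_2)$ be the least $p$ such that they are the leading blocks of commuting Hermitian matrices of size $n+p$. As observed in \cite{KSW}, $\chd(A_1,A_2)=\nd(A_1+iA_2)$, so all of Section~\ref{sec:compl} applies. In particular, Theorem~\ref{generic} gives generic uniqueness and an $O(n^3)$ algorithm for commuting Hermitian completions of size at most $6n/5$. This answers the Hermitian version of Koiran's question on pairs \cite{Ko} in that range.

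\subsection{The commuting symmetric completion problem}

For real symmetric $A_1,A_2$, define $\csd(A_1,A_2)$ in the same way, using real symmetric completions. This problem arises in the construction of cubature formulas \cite{DST}. Theorem~\ref{alg} yields an $n^{O(p^2)}$ test for $\csd\le p$ when its proof is run with $Y=\overline X$ and $Z=Z^T$. By \cite[Theorem 4.2]{KSW}, $\csd=1$ if and only if $\chd=1$. For larger defects the two quantities can differ.

\begin{thm}\label{sym}
\begin{itemize}
\item[(i)] For every $p\ge4$ there are real symmetric $4p\times4p$ matrices $A_1,A_2$ with $\chd(A_1,A_2)=p<\csd(A_1,A_2)$.
\item[(ii)] For even $p\ge100$ they can be chosen with $\csd(A_1,A_2)>21p/20$.
\end{itemize}
\end{thm}

\begin{proof}
Part (ii) is Lemma~\ref{gap} with $T=T_{\mathrm s}$. For (i), first let $p=4$ and $T=T_{\mathrm s}$. Identify $\R^8$ with $\C^4$ so that $\Omega$ is multiplication by $-i$ and $T$ acts as $\diag(1,2,3,4)$. Denote the real inner product by $\langle\cdot,\cdot\rangle$ and the projection onto the $j$th complex coordinate by $P_j$. Put
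\[
C=\begin{bmatrix}0&i&-1&1\\i&0&1&1\\-1&1&0&1\\1&1&1&0\end{bmatrix}.
\]
The principal minors of $C$ of orders $2$ and $3$ are nonzero, and $\det C=3$. The Pfaffians of two commutators are
\begin{equation}\label{pf}
\Pf[\diag(1,2,3,4),C]=7+i,\qquad \Pf[\diag(1,0,1,0),C]=-1+i.
\end{equation}
Define $\Pi\in\mathcal P$ by $\langle x,\Pi y\rangle=\Re(x^TCy)$, and let $S_\delta=e^{\delta\Pi}$. By \eqref{pf}, $[\Pi,T]$ is invertible, and hence so is $[S_\delta,T]$ for small $\delta>0$. In view of Lemma~\ref{AS}, it suffices to prove that for all small $\delta>0$ there is no real $H\ge0$ with $\rank H\le4$ and $[H-S_\delta,T]=0$.

Suppose that such an $H$ exists for a sequence $\delta\to0$. Each $P_j$ commutes with $H-S_\delta$, so for $x,y\in\Null(H)$ we have
\[
\delta^{-1}\langle P_jx,S_\delta(I-P_j)y\rangle=-\delta^{-1}\langle P_jx,HP_jy\rangle.
\]
The right-hand side is a symmetric negative semidefinite form. As a form on $\R^8$, the left-hand side tends to
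\[
\beta_j(x,y)=\Re\bigl(x_j(Cy)_j\bigr).
\]
By compactness of the Grassmannian, there is a real $4$-dimensional subspace $\mathcal N$ on which every $\beta_j$ is symmetric and negative semidefinite.

We claim that $\mathcal N\cap i\mathcal N=\{0\}$. Suppose $x\ne0$ and $x,ix\in\mathcal N$. Since $\beta_j(ix,ix)=-\beta_j(x,x)$, both numbers vanish. By semidefiniteness, $\beta_j(y,x)=\beta_j(y,ix)=0$ for all $y\in\mathcal N$. That is,
\[
y_j(Cx)_j=0\qquad(y\in\mathcal N,\ j=1,\dots,4).
\]
Taking $y=x$, we see that the principal submatrix of $C$ on the support of $x$ is singular. So this support is a single index $l$. Then $(Cx)_j\ne0$ for $j\ne l$, whence $\mathcal N\subset\C e_l$. This is impossible, and the claim follows.

A real basis of $\mathcal N$ therefore forms the columns of an invertible $L\in\C^{4\times4}$. For real diagonal $\tau$ and $x,y\in\mathcal N$,
\[
\Re\bigl(x^T[\tau,C]y\bigr)=\sum_j\tau_j\bigl(\beta_j(x,y)-\beta_j(y,x)\bigr)=0.
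\]
So the $4\times4$ antisymmetric matrix $L^T[\tau,C]L$ is purely imaginary, and its Pfaffian $\det L\cdot\Pf[\tau,C]$ is real. The two numbers in \eqref{pf} would then have a real ratio, which they do not. This settles $p=4$.

For $p>4$, replace $T$ by $T\oplus\diag(5,6,\dots,2p-4)$. Replace $G$ by its direct sum with $p-4$ copies of $\left[\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right]$, and take $Q=G^{1/2}$. The commutator $[G,T]$ remains invertible. Adjoining copies of $\left[\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right]$ to the matrix $H_0$ from the proof of Lemma~\ref{AS} shows that $\chd=\varepsilon=p$. Any real $H\ge0$ with $[G+H,T]=0$ is a direct sum of an $8\times8$ matrix and $p-4$ nonzero blocks. The first summand has rank at least $5$ by the case $p=4$. So $\rank H>p$, and Lemma~\ref{model}(ii) gives $\csd>p$.
\end{proof}

\medskip
\textbf{Open problems.} Does $\csd=\chd$ hold when $\chd$ is $2$ or $3$? How large can the ratio $\rnd(A)/\nd(A)$ be? Is deciding $\nd(A)\le p$ NP-hard when $p$ is part of the input?

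\end{document}
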